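# Linear area growth and a sharp gradient bound for the Liouville equation with measurable curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\le M$ solve $\Delta u+Ke^{2u}=0$ in $\mathbb R^n$, where $K$ is measurable and $-\Lambda\le\lambda\le K\le\Lambda$. We prove that
$$|\nabla u|\le\sqrt\Lambda\,e^M\big(1-e^{2(u-M)}\big)^{(1+\lambda/\Lambda)/4}.$$
The constant and the exponent are optimal for every ratio $\lambda/\Lambda$. For $n=2$ and $\lambda>0$, every disc of radius $R$ therefore has conformal area at most $2\pi\lambda^{-1}\sqrt\Lambda\,e^MR$. This proves a conjecture of Cai, Lai and Zhang, who obtained $O(R^{2-\epsilon})$. We also prove a local area estimate, which covers half-spaces and solutions that are not bounded above.

## 1. Introduction

We study
$$\Delta u+Ke^{2u}=0 \tag{1.1}$$
in $\mathbb R^n$, $n\ge2$, with $K$ measurable and locally bounded. A solution is a continuous function satisfying (1.1) in distributions. It lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$, so it is $C^1$. For $n=2$, $K$ is the Gauss curvature of the metric $e^{2u}|dx|^2$, and $\int e^{2u}$ is its area.

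### Previous results

Let $n=2$ and $0<\lambda\le K\le\Lambda$, and let $u\le M$ be an entire solution. Cai, Lai and Zhang [6] proved that
$$\int_{B_R}e^{2u}=O(R^{2-\epsilon}),\qquad \sup_{B_R}|u|=O(R^{2-\epsilon}),\qquad \sup_{B_R}|\nabla u|=O(R^{1-\epsilon^2/2})$$
for a small $\epsilon=\epsilon(M,\lambda,\Lambda)>0$. For globally $\alpha$-Hölder $K$ they obtained $\sup_{B_R}|D^2u|=O(R^\alpha\log R)$. They proved similar bounds in the half-plane, and they conjectured that the area estimate holds with $\epsilon=1$. To my knowledge these are the best previous bounds for variable $K$.

For $K\equiv1$ and $n=2$, Eremenko, Gui, Li and Xu [8] classified the solutions that are bounded above. At most linear area growth can be read off from their list. In the same setting, Gui, Li, Wang and Xu [10] recently derived $|\nabla u|^2+e^{2u}\le e^{2\sup u}$ for quasiconcave solutions by PDE methods. Inequalities of this form, for bounded solutions of autonomous equations, go back to Modica [11]; see also [1, 4]. Those results do not cover a variable coefficient $K$.

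### New results

**Theorem 1.** *Let $\Lambda>0$ and $-\Lambda\le\lambda\le K\le\Lambda$, and let $u\le M$ solve (1.1) in $\mathbb R^n$. Then, with the convention $0^0=1$,*
$$|\nabla u|\le\sqrt\Lambda\,e^M\big(1-e^{2(u-M)}\big)^{\frac14(1+\lambda/\Lambda)}\le\sqrt\Lambda\,e^M. \tag{1.2}$$
*For every bounded Lipschitz domain $\Omega$,*
$$\int_\Omega Ke^{2u}\le\sqrt\Lambda\,e^M\,|\partial\Omega|. \tag{1.3}$$
*If $\lambda>0$, then for all $x\in\mathbb R^n$ and $R>0$,*
$$\int_{B_R(x)}e^{2u}\le\frac{\sqrt\Lambda\,e^M}{\lambda}\,|\mathbb S^{n-1}|\,R^{n-1}. \tag{1.4}$$
*If $[K]_{C^\alpha(\mathbb R^n)}<\infty$ for some $\alpha\in(0,1)$, then $D^2u$ is bounded.*

For $n=2$, (1.4) proves the conjecture of [6]. The bounds of [6] for $u$, $\nabla u$ and $D^2u$ improve to $O(R)$, $O(1)$ and $O(1)$.

When $\lambda=\Lambda$, (1.2) is Modica's inequality for this equation. For $\lambda<\Lambda$ Modica's inequality fails, and (1.2) gives the correct exponent. For example, $0\le K\le1$ and $u\le0$ imply
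$$|\nabla u|^4+e^{2u}\le1,$$
and the power $4$ cannot be lowered.

In the next theorem we normalize $\Lambda=1$ and $M=0$. The general case is recovered by passing to $M+u(\sqrt\Lambda e^Mx)$.

**Theorem 2 (sharpness).**

*(a) For every allowed $\lambda$, the constants in (1.2) and (1.3) and the exponent $n-1$ in (1.4) are optimal.*

*(b) Let $\lambda\le1$ and $\vartheta>(1+\lambda)/4$. There is a smooth entire solution $u\le0$ with $\lambda\le K\le1$ such that $|\nabla u|>(1-e^{2u})^\vartheta$ at some point. Thus the exponent in (1.2) is optimal for every $\lambda\in[-1,1]$. For $\lambda<-1$, even the bound $|\nabla u|\le1$ fails.*

*(c) The constant in (1.3) remains optimal for balls, within the class of all $K$ with $\inf K>0$ and $K\le1$.*

*(d) An upper bound on $K$ is necessary. There is a smooth solution $u\le0$ in $\mathbb R^2$ with $K\ge4$ and $\int_{B_R}e^{2u}\ge cR^2$ for some $c>0$ and all $R\ge1$.*

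We do not determine the best multiplicative constant in (1.4) for a fixed ratio $\lambda/\Lambda$.

The area estimate also holds locally and up to a flat boundary. Let $D$ be $\mathbb R^n$ or $\mathbb R^n_+=\{x_n>0\}$. In the second case we consider weak solutions, locally $H^1$ and continuous up to $\{x_n=0\}$, with
$$\partial_nu=-ke^u\quad\text{on }\{x_n=0\},\qquad k\text{ measurable},\quad |k|\le k_0. \tag{1.5}$$
In the first case we put $k_0=0$.

**Theorem 3.** *Let $x_0\in\overline D$, and let $u$ be a solution in $B_{2R}(x_0)\cap D$ with $0\le K\le\Lambda$. Then*
$$\int_{B_R(x_0)\cap D}Ke^{2u}\le C_n(\sqrt\Lambda+k_0)\,R^{n-1}\sup_{B_{2R}(x_0)\cap D}e^u.$$
*In particular, suppose $u$ is a solution in all of $D$, with $0<\lambda\le K\le\Lambda$ and $u\le a\log(1+|x|)+C$ for some $a\ge0$. Then $\int_{B_R\cap D}e^{2u}=O(R^{n-1+a})$.*

The case $n=2$, $a=0$ improves the half-plane estimate of [6] to linear growth. The last statement is an analogue of the Clunie–Hayman theorem on the spherical derivative of entire functions [7]; see also [2].

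Theorem 1 follows from a result on differential inequalities. Call $f:[0,\infty)\to(0,\infty)$ *admissible* if it is continuous, nonincreasing and integrable. Write $F(s)=\int_0^sf$.

**Theorem 4.** *Let $f$ be admissible, and let $g$ be continuous with $|g|\le f$. Let $v\ge0$ be continuous on $\mathbb R^n$ and satisfy*
$$g(v)\le\Delta v\le f(v) \tag{1.6}$$
*in distributions. Then, with $L=\sqrt{2F(\infty)}$,*
$$|\nabla v(x)|\le L\exp\Big(-\int_{v(x)}^\infty\frac{f(s)+g(s)}{4F(s)}\,ds\Big)\le L. \tag{1.7}$$

### Method

Section 2 gives a Lipschitz bound with a non-sharp constant. It adapts the Harnack and Hopf barrier argument used for one-phase singular perturbation problems [3, 5] to a reaction term with a tail.

Section 3 gives the sharp bound by a two-point maximum principle. We invert a one-dimensional profile, as Andrews and Xiong do in [1], and we use the standard reflection coupling of the two points. The new ingredient is the function (3.4). It has a third variable, an intermediate level, and optimizing that level compensates for the gap between $f$ and $g$.

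Throughout, $c_n$ and $C_n$ denote positive constants depending only on $n$.

## 2. A Harnack inequality at all scales

If $f$ is admissible and $2F(\infty)\le L^2$, monotonicity gives
$$f(s)\le\frac{L^2}{2s}\qquad(s>0). \tag{2.1}$$
Let $\Pi$ be a hyperplane and $\sigma$ its surface measure. This measure is needed only for the half-space.

**Lemma 2.1.** *Let $f$ be admissible with $2F(\infty)\le L^2$. Let $v\ge0$ be continuous in $B_{5R}$, with $\pm\Delta v\le f(v)+L\sigma$ in distributions. Then*
$$\sup_{B_R}v\le C_0\Big(\inf_{B_R}v+LR\Big),\qquad C_0=C_0(n).$$

*Proof.* Put $\mu=\inf_{B_R}v+LR$. Replace $v$ by $v(Rx)/\mu$, $f$ by $R^2f(\mu s)/\mu$, and $\Pi$ by $\Pi/R$. Since $LR/\mu\le1$, we may assume that $R=L=1$ and $\inf_{B_1}v<1$. We must show that $v\le C_n$ in $B_1$.

Fix $x_0\in B_1$ with $v(x_0)>1$. Let $y_0$ be a nearest point of $\{v\le1\}$, and put $d=|x_0-y_0|\in(0,2)$. Then $\overline B_{2d}(x_0)\subset B_5$. Let $\rho=\operatorname{dist}(\cdot,\Pi)$, so that $\Delta\rho=2\sigma$.

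*Step 1: the interior estimate.* In $B_d(x_0)$ we have $f(v)\le1/2$ by (2.1). Let $w$ be the harmonic function in this ball with the boundary values of $v$, and put
$$q=\frac{|x-x_0|^2}{4n}+\frac\rho2.$$
Since $\Delta q=\frac12+\sigma$, both functions $q\pm(v-w)$ are subharmonic. Hence $|v-w|\le\operatorname{osc}_{B_d(x_0)}q\le3$. Harnack's inequality for the positive function $w$ gives
$$v(x_0)\le C_n\Big(1+\min_{\overline B_{d/2}(x_0)}v\Big). \tag{2.2}$$

*Step 2: a barrier.* Extend $f$ by $f(0)$ to negative arguments, keeping $F(s)=\int_0^sf$. Let $\chi$ solve
$$\chi'=e^{F(\chi)},\qquad\chi(0)=0.$$
It is an increasing $C^2$ diffeomorphism of $\mathbb R$, with $\chi''=f(\chi)e^{2F(\chi)}>0$. On $[0,\infty)$ we have $0\le F\le1/2$, so there
$$1\le\chi'\le2,\qquad\chi''\ge f(\chi). \tag{2.3}$$
Thus $W=\chi^{-1}(v)$ satisfies $v/2\le W\le v$. By (2.2), it suffices to bound
$$a=\min_{\overline B_{d/2}(x_0)}W.$$

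On the annulus $A=\{d/2<|x-x_0|<2d\}$ define
$$b(x)=a\,\eta\Big(\frac{|x-x_0|}d\Big)+\rho(x)-\rho(x_0)-4,\qquad\eta(r)=\frac{r^{-n}-2^{-n}}{2^n-2^{-n}}.$$
On $\overline A$ we have $-8\le\rho-\rho(x_0)-4\le0$. Therefore $b\le W$ on $\partial A$. Since $\Delta|x|^{-n}=2n|x|^{-n-2}$ and $d<2$, we also have in $A$
$$\Delta b\ge c_na+2\sigma,\qquad|\nabla b|\ge c_na-1\quad\text{a.e.}$$
If $c_na<2$, we are done. Assume $c_na\ge2$.

We claim that $b\le W$ in $A$. Otherwise $b-W$ has a positive maximum $\tau$ at some $z\in A$. Then $\varphi=\chi(b-\tau)$ satisfies $\varphi\le v$, with equality at $z$. The function $b$ is continuous, and it is smooth up to $\Pi$ from each side. So, as measures,
$$\Delta\varphi=\chi'(b-\tau)\,\Delta b+\chi''(b-\tau)|\nabla b|^2\ge\chi'(b-\tau)(2+2\sigma)+\chi''(b-\tau).$$
At $z$ we have $b-\tau=W\ge0$. There (2.3) gives $\chi'(b-\tau)\ge1$ and $\chi''(b-\tau)\ge f(v)$. By continuity, $\Delta(\varphi-v)\ge1$ near $z$. This is impossible near a local maximum, and the claim follows.

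Evaluating at $y_0$ gives $a\eta(1)-8\le W(y_0)\le1$. Hence $a\le C_n$. ∎

**Lemma 2.2.** *Under the hypotheses of Theorem 4, $|\nabla v|\le C_nL$ in $\mathbb R^n$.*

*Proof.* Since $\Delta v$ is bounded, $v\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $v\in C^1$. If $v(x)=0$, then $\nabla v(x)=0$.

Otherwise put $r=v(x)/(2C_0L)$. Lemma 2.1 gives $v(x)\le C_0(\inf_{B_r(x)}v+Lr)$, so $v\ge Lr$ in $B_r(x)$. It also gives $v\le C_0(v(x)+Lr)\le C_nLr$ there. By (2.1), $|\Delta v|\le L/(2r)$ in $B_r(x)$. The interior gradient estimate for Poisson's equation yields
$$|\nabla v(x)|\le C_n\Big(r^{-1}\sup_{B_r(x)}v+r\|\Delta v\|_{L^\infty(B_r(x))}\Big)\le C_nL.\qquad∎$$

**Proof of Theorem 3.** We may assume that $\Lambda>0$ and $M=\sup_{B_{2R}(x_0)\cap D}u<\infty$. In the half-space case, extend $u$ and $K$ evenly across $\Pi=\{x_n=0\}$. Since $x_0\in\overline D$, this defines them on all of $B_{2R}(x_0)$.

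The function $v=M-u\ge0$ satisfies
$$\Delta v=Ke^{2u}+2ke^u\sigma,$$
where $k=0$ if $D=\mathbb R^n$. So Lemma 2.1 applies with
$$f(s)=\Lambda e^{2M-2s},\qquad L=(\sqrt\Lambda+2k_0)e^M.$$

Let $r=R/10$ and $z\in B_R(x_0)$, so that $B_{10r}(z)\subset B_{2R}(x_0)$. We claim that
$$\int_{B_r(z)}Ke^{2u}\le C_nLr^{n-1}.$$
If $v\ge Lr$ in $B_{2r}(z)$, this follows from $Ke^{2u}\le f(v)\le L/(2r)$.

Otherwise Lemma 2.1 gives $v\le3C_0Lr$ in $B_{2r}(z)$. Take $\zeta\in C_c^\infty(B_{2r}(z))$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r(z)$, and $|\Delta\zeta|\le C_nr^{-2}$. Then
$$\int_{B_r(z)}Ke^{2u}\le\int v\,\Delta\zeta+L\int\zeta\,d\sigma\le C_nLr^{n-1}.$$
Covering $B_R(x_0)$ by $C_n$ such balls finishes the proof. ∎

## 3. The sharp gradient bound

We first prove Theorem 4 under an extra assumption, which we remove afterwards.

**Proposition 3.1.** *Under the hypotheses of Theorem 4, suppose also that $|\nabla v|\le L$. Then (1.7) holds.*

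*Proof.*

**Step 1: reductions.** For $\delta>0$, the hypotheses also hold for $v+\delta$ with the nonlinearities $f((s-\delta)_+)$ and $g((s-\delta)_+)$. For these data, (1.7) reads
$$|\nabla v|\le\sqrt{L^2+2\delta f(0)}\,\exp\Big(-\int_v^\infty\frac{f+g}{4(F+\delta f(0))}\Big).$$
As $\delta\downarrow0$, this gives (1.7) for $v$ by monotone convergence. So we may assume $\inf v>0$.

Replacing $v,f,g$ by $v(x/L)$, $f/L^2$, $g/L^2$, we may also assume $L=1$.

**Step 2: changes of variable.** Let $\Phi:[0,\infty)\to[0,\infty)$ be the inverse of $s\mapsto\int_0^s(2F)^{-1/2}$. On $(0,\infty)$,
$$\Phi'=\sqrt{2F(\Phi)},\qquad\Phi''=f(\Phi).$$
Thus $\Phi(0)=0$, and $\Phi'$ increases strictly to $1$. For $r>0$ define
$$\beta(r)=\frac{\Phi''(r)}{\Phi'(r)},\qquad\gamma(r)=\frac{g(\Phi(r))}{f(\Phi(r))},\qquad h(r)=\exp\Big(-\int_r^\infty(1-\gamma)\beta\Big).$$
These functions have the following properties.

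- The function $\beta$ is positive and strictly decreasing, and $\int_r^\infty\beta=-\log\Phi'(r)$.
- We have $|\gamma|\le1$.
- The function $h$ is nondecreasing, with $0<h\le1$ and $h'=(1-\gamma)\beta h$.

Let $H$ be a primitive of $h$, and put $V=\Phi^{-1}(v)$. Then $\inf V>0$, and both $V$ and $H(V)$ belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$.

Since $\Delta v=\Phi'(V)\Delta V+\Phi''(V)|\nabla V|^2$, (1.6) becomes
$$\beta(V)\big(\gamma(V)-|\nabla V|^2\big)\le\Delta V\le\beta(V)\big(1-|\nabla V|^2\big)\quad\text{a.e.} \tag{3.1}$$
The left inequality and the equation for $h$ give
$$\Delta\big(H(V)\big)\ge h(V)\beta(V)\gamma(V)\big(1-|\nabla V|^2\big)\quad\text{a.e.} \tag{3.2}$$
The substitution $s=\Phi(r)$ turns $\beta\,dr$ into $f\,ds/(2F)$. Therefore
$$\frac{\Phi'(V)}{\sqrt{h(V)}}=\exp\Big(-\frac12\int_V^\infty(1+\gamma)\beta\Big)=\exp\Big(-\int_v^\infty\frac{f+g}{4F}\Big). \tag{3.3}$$
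So (1.7) is equivalent to $\sqrt{h(V)}\,|\nabla V|\le1$.

**Step 3: the auxiliary function.** Fix $\kappa>1$. For $x,y\in\mathbb R^n$ and $V(y)\le m\le V(x)$, define
$$Z(x,y,m)=2\sqrt{\big(H(V(x))-H(m)\big)\big(m-V(y)\big)}-\kappa|x-y|. \tag{3.4}$$
It suffices to show that $Z\le0$. Indeed, if $V(x)\ge V(y)$, the choice $m=(V(x)+V(y))/2$ then gives
$$\sqrt{h(V(y))}\,\big(V(x)-V(y)\big)\le\kappa|x-y|.$$
Letting $x\to y$ in the direction of $\nabla V(y)$, and then $\kappa\downarrow1$, gives the required bound.

Suppose, for a contradiction, that $S=\sup Z>0$.

**Step 4: the supremum may be assumed attained.** Write $s=V(x)$ and $t=V(y)$. If $Z(x,y,m)>0$, then $t<m<s$. The arithmetic–geometric mean inequality and $h\le1$ give
$$0<Z(x,y,m)\le s-t-\kappa|x-y|.$$
On the other hand, $\Phi(s)-\Phi(t)\le|x-y|$, because $|\nabla v|\le1$. By convexity of $\Phi$,
$$\frac{\Phi(s)}s\le\frac{\Phi(s)-\Phi(t)}{s-t}<\frac1\kappa.$$
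Since $\Phi(s)/s\to1$ as $s\to\infty$, this bounds $s$. Hence $s,t,m$ and $|x-y|$ are bounded on $\{Z>0\}$, and $S<\infty$.

Take a maximizing sequence $(x_j,y_j,m_j)$. Along a subsequence, $x_j-y_j$ and $m_j$ converge, and the translates $v(\cdot+y_j)$ converge locally uniformly. The limit is $1$-Lipschitz, has positive infimum, and satisfies (1.6) in distributions. In particular, Step 2 applies to it.

The function $Z$ associated with the limit equals $S$ at the limiting triple. It is also everywhere at most $S$. Indeed, a triple at which it is positive satisfies the constraints on $m$ strictly, so that triple is allowed for the translates with large $j$.

Replacing $v$ by the limit, we may assume that $Z$ has a positive maximum at $(x,y,m)$.

**Step 5: first-order conditions.** At the maximum, $t<m<s$, so $x\ne y$. Put
$$e=\frac{x-y}{|x-y|},\qquad X_0=H(s)-H(m)>0,\qquad Y_0=m-t>0.$$
Differentiating $Z$ in $m$, $x$ and $y$ gives
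$$X_0=h(m)Y_0,\qquad\nabla V(x)=Pe,\qquad\nabla V(y)=Qe,$$
where
$$P=\frac{\kappa}{h(s)}\sqrt{\frac{X_0}{Y_0}}=\frac{\kappa\sqrt{h(m)}}{h(s)},\qquad Q=\kappa\sqrt{\frac{Y_0}{X_0}}=\frac\kappa{\sqrt{h(m)}}. \tag{3.5}$$
It follows that
$$Q>1,\qquad \frac PQ=\frac{h(m)}{h(s)}\le1,\qquad PQ=\frac{\kappa^2}{h(s)}>1.$$
Thus $Q^{-1}<P\le Q$, and consequently
$$|P-P^{-1}|\le Q-Q^{-1}. \tag{3.6}$$

**Step 6: reflection.** Let $\mathcal Rz=z-2(z\cdot e)e$. For small $z\in\mathbb R^n$, set
$$X(z)=H(V(x+z))-H(m),\qquad Y(z)=m-V(y+\mathcal Rz).$$
These functions are positive and of class $W^{2,p}$ near $0$, for all $p<\infty$. The function
$$G(z)=Z(x+z,y+\mathcal Rz,m)=2\sqrt{X(z)Y(z)}-\kappa\big(|x-y|+2z\cdot e\big)$$
has a local maximum at $0$. Almost everywhere near $0$,
$$\Delta G=\sqrt{\frac YX}\,\Delta X+\sqrt{\frac XY}\,\Delta Y-\frac{\sqrt{XY}}2\left|\frac{\nabla X}X-\frac{\nabla Y}Y\right|^2. \tag{3.7}$$
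Bound $\Delta X$ from below by (3.2), and $\Delta Y$ from below by the right inequality in (3.1). Since $V\in C^1$, this gives $\Delta G\ge E$ a.e. near $0$, where $E$ is a *continuous* function.

We compute $E(0)$. By (3.5) and $\mathcal Re=-e$,
$$\frac{\nabla X(0)}{X_0}=\frac{\kappa e}{\sqrt{X_0Y_0}}=\frac{\nabla Y(0)}{Y_0}.$$
So the last term of (3.7) vanishes at $0$. Using (3.5), then (3.6) and $|\gamma|\le1$, we get
$$\begin{aligned}
E(0)&=\frac\kappa P\,\beta(s)\gamma(s)(1-P^2)+\frac\kappa Q\,\beta(t)(Q^2-1)\\
&\ge\kappa\big(\beta(t)-\beta(s)\big)\big(Q-Q^{-1}\big)>0.
\end{aligned}$$
Hence $\Delta G$ is bounded below by a positive constant near $0$. The averages of $G$ over small spheres about $0$ then exceed $G(0)$. This contradicts the local maximum. ∎

**Proof of Theorem 4.** By Lemma 2.2, $\ell=\sup|\nabla v|$ is finite. By Proposition 3.1, it suffices to show that $\ell\le L$.

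Suppose $\ell>L$, and put $c=(\ell^2-L^2)/2>0$. For $\varepsilon>0$ let
$$f_\varepsilon(s)=f(s)+c\,\varepsilon e^{-\varepsilon s}.$$
This function is admissible, and its primitive satisfies $2F_\varepsilon(\infty)=\ell^2$. Therefore Proposition 3.1 applies to $v$ with the pair $(f_\varepsilon,g)$.

Since $f_\varepsilon+g\ge c\,\varepsilon e^{-\varepsilon s}$ and $4F_\varepsilon\le2\ell^2$, we obtain
$$|\nabla v(x)|\le\ell\exp\Big(-\frac{c\,e^{-\varepsilon v(x)}}{2\ell^2}\Big).$$
Let $\varepsilon\to0$ with $x$ fixed, and then take the supremum over $x$. This gives $\ell\le\ell e^{-c/(2\ell^2)}<\ell$, a contradiction. ∎

**Proof of Theorem 1.** Apply Theorem 4 with
$$v=M-u,\qquad f(s)=\Lambda e^{2M-2s},\qquad g=(\lambda/\Lambda)f.$$
Then $L=\sqrt\Lambda e^M$. The exponential factor in (1.7) equals $(F(v)/F(\infty))^{(1+\lambda/\Lambda)/4}$, and $F(v)/F(\infty)=1-e^{-2v}$. This proves (1.2).

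The divergence theorem gives $\int_\Omega Ke^{2u}=-\int_{\partial\Omega}\partial_\nu u$. This proves (1.3), and hence (1.4).

Finally, $e^{2u}$ is bounded and globally Lipschitz by (1.2). If $[K]_{C^\alpha}<\infty$, then $Ke^{2u}$ has finite $C^\alpha(\mathbb R^n)$ norm. Also $|u-u(x)|\le L$ in $B_1(x)$. The interior Schauder estimate for $u-u(x)$ bounds $D^2u(x)$ independently of $x$. ∎

## 4. Sharpness: proof of Theorem 2

**Part (a).** The function $u=-\log\cosh x_1\le0$ solves (1.1) with $K\equiv1$, so it is allowed for every $\lambda\le1$. It satisfies
$$|\nabla u|=(1-e^{2u})^{1/2},\qquad\sup|\nabla u|=1.$$
Since $\int_{\mathbb R}\operatorname{sech}^2=2$, the quantity $R^{1-n}\int_{B_R}e^{2u}$ has a positive limit as $R\to\infty$. For $\Omega=(-T,T)\times(0,T^2)^{n-1}$, the ratio $|\partial\Omega|^{-1}\int_\Omega e^{2u}$ tends to $1$ as $T\to\infty$.

**Part (b).** For $\lambda=1$, use the solution in (a). Now let $\lambda<1$. It suffices to treat $n=2$, since we can add dummy variables. Fix $\delta>0$ with
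$$1+\lambda+2\delta<4\vartheta.$$

For $\omega\in C_c^\infty(\mathbb R^2)$ put
$$\psi_\omega(x)=-\frac2\pi\int\log|x-y|\;e^{-2y_1}\omega(y)\,dy.$$
Then $\Delta\psi_\omega=-4e^{-2x_1}\omega$, and $\nabla\psi_\omega$ is bounded and tends to $0$ at infinity. Moreover,
$$\partial_1\psi_\omega(0)=\frac2\pi\int\frac{y_1}{|y|^2}e^{-2y_1}\omega(y)\,dy,\qquad\frac2\pi\int_{\{y_1>0\}}\frac{y_1}{|y|^2}e^{-2y_1}\,dy=1.$$
So we can choose $\omega_0\in C_c^\infty(\{y_1>0\})$ with $0\le\omega_0<1-\lambda$ and $\partial_1\psi_{\omega_0}(0)>1-\lambda-\delta$.

The set $\Sigma=\{\partial_1\psi_{\omega_0}\ge\delta/4\}$ is compact. Add to $\omega_0$ a sufficiently small multiple of a nonnegative bump function that is positive on $\Sigma$. We obtain $\omega$ and $\psi=\psi_\omega$ with the following properties:

- $0\le\omega<1-\lambda$ everywhere, and $\omega>0$ on $\Sigma$;
- $\partial_1\psi\le\delta/2$ outside $\Sigma$;
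- $\partial_1\psi(0)>1-\lambda-\delta$.

For large $T$, put $\varepsilon=e^{-2T}$ and
$$V=T+(1-\varepsilon\delta)x_1+\varepsilon\psi,\qquad u=-\log\cosh V\le0.$$
Then $u$ solves (1.1) with
$$K=|\nabla V|^2+\tfrac12\sinh(2V)\,\Delta V=|\nabla V|^2-2\varepsilon\sinh(2V)\,e^{-2x_1}\omega.$$
As $T\to\infty$, uniformly on $\mathbb R^2$,
$$|\nabla V|^2=1+2\varepsilon(\partial_1\psi-\delta)+O(\varepsilon^2).$$
Also $2\varepsilon\sinh(2V)e^{-2x_1}\to1$ uniformly on the support of $\omega$. Hence $K\to1-\omega$ uniformly on $\mathbb R^2$.

For large $T$, it follows that $K\ge\lambda$ everywhere and $K\le1$ on $\Sigma$. Outside $\Sigma$,
$$K\le|\nabla V|^2\le1-\varepsilon\delta+O(\varepsilon^2)\le1.$$
Thus $\lambda\le K\le1$ on $\mathbb R^2$.

Finally, $\tanh V(0)=1-2\varepsilon+O(\varepsilon^2)$. Therefore
$$|\nabla u(0)|=\tanh V(0)\,|\nabla V(0)|\ge1-(1+\lambda+2\delta)\varepsilon+O(\varepsilon^2),$$
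whereas
$$\big(1-e^{2u(0)}\big)^\vartheta=\big(\tanh V(0)\big)^{2\vartheta}=1-4\vartheta\varepsilon+O(\varepsilon^2).$$
By the choice of $\delta$, the first quantity is larger when $T$ is large.

**Part (c).** For $\rho>1$, let $K=\rho^{-3}$ in $B_\rho$ and $K=1$ outside. Let $u=u(r)$ be the radial solution with $u(0)=u'(0)=0$. It satisfies
$$-r^{n-1}u'(r)=\int_0^rs^{n-1}Ke^{2u}\,ds.$$
Hence $u\le0$ and $|u'|\le r$, so $u$ is entire. The same formula gives $|u'(\rho)|\le\rho^{-2}$ and $|u(\rho)|\le\rho^{-1}$.

For $t>0$, the function $w(t)=u(\rho+t)$ solves
$$w''+\frac{n-1}{\rho+t}w'+e^{2w}=0.$$
By continuous dependence, $w\to-\log\cosh t$ in $C^1([0,T])$ as $\rho\to\infty$, for each fixed $T$. With $R=\rho+T$ we get
$$\frac1{|\partial B_R|}\int_{B_R}Ke^{2u}=-w'(T)\longrightarrow\tanh T.$$
This limit is arbitrarily close to $1$ for large $T$.

**Part (d).** The closed unit discs centred at the points $p\in3\mathbb Z+3i\mathbb Z$ are disjoint. The complement of their union in the Riemann sphere is connected, and it is locally connected at infinity. By Arakelyan's theorem [9, Ch. IV], every function holomorphic near such a closed set can be approximated uniformly on it by entire functions. So there is an entire $\phi$ with $|\phi-\bar p|\le1$ on $\overline B_1(p)$ for every $p$.

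Put $u=-|\bar z-\phi(z)|^2\le0$. Then $-\Delta u=4(1+|\phi'|^2)$, so $K=-e^{-2u}\Delta u\ge4$. On each of the discs, $u\ge-4$. Hence $\int_{B_R}e^{2u}\ge cR^2$ for all $R\ge1$. ∎
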